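\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\Norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf A short proof that polytopes with unbalanced faces\\
have no orthogonal basis of exponentials}\\
\ \\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Kolountzakis and Papadimitrakis proved that a polytope in $\RR^d$, convex or
not, has no orthogonal basis of exponentials if, for some direction $\xi$,
its faces with outward normal $\xi$ and its faces with outward normal $-\xi$
differ in total area. We give a short, self-contained proof.
The divergence theorem turns the orthogonality of two exponentials into an
identity on the boundary of the polytope. The equality of the two areas
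follows when the two frequencies in this identity are sent to infinity,
one after the other, along the same sequence.
\end{abstract}

Throughout, $\Omega\subset\RR^d$ is bounded and has measure $\Abs{\Omega}>0$,
the norm of $L^2(\Omega)$ is denoted by $\Norm{\cdot}$, and
$$
e_\lambda(x)=e^{2\pi i\inner{\lambda}{x}},\qquad(\lambda,x\in\RR^d).
$$

\medskip\noindent
{\bf Definition 1}\ \
A {\em spectrum} of $\Omega$ is a set $\Lambda\subset\RR^d$ for which the
functions $e_\lambda$, $\lambda\in\Lambda$, form an orthogonal basis of
$L^2(\Omega)$. A set that has a spectrum is {\em spectral}.
(When $\Abs{\Omega}=1$ such a basis is orthonormal.)

\medskip\noindent
{\bf Example:} The lattice $\ZZ^d$ is a spectrum of $[0,1]^d$.

\medskip\noindent
{\bf Definition 2}\ \
A {\em polytope} is a finite union of $d$-dimensional simplices with disjoint
interiors. It need not be convex or connected. We write $\sigma$ for the
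surface measure on its boundary and $\nu$ for the outward unit normal.
Up to a $\sigma$-null set the boundary splits into finitely many flat
$(d-1)$-dimensional {\em faces}, on each of which $\nu$ is constant.

\medskip
Interest in these notions comes from the following problem.

\medskip\noindent
{\bf Conjecture:} (Fuglede \cite{F74}) The spectral sets are exactly the sets
that tile $\RR^d$ by translations.

\medskip
Here is part of what is now known about it.
\begin{enumerate}
\item
It is false in general. The first counterexample is due to Tao \cite{T04},
both directions fail for $d\ge3$ (see the survey \cite{K24}), and a preprint
of Zhang \cite{Z26} gives counterexamples for $d=2$.
\item
It is true for convex bodies, by a theorem of Lev and Matolcsi \cite{LM22}.
\item
Like a polytope that tiles, a spectral polytope can be cut into finitely many
pieces whose translates form a cube. This was proved by Lev and Liu
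\cite{LL21}, and extended to polytopes that tile weakly by Kolountzakis, Lev
and Matolcsi \cite{KLM23}.
\end{enumerate}

The last item grew out of the theorem below, of which we give a new proof.

\begin{theorem}[Kolountzakis and Papadimitrakis \cite{KP02}]\label{th:main}
Let $\Omega\subset\RR^d$ be a polytope and let $\xi\in S^{d-1}$.
Let $\Omega_1,\ldots,\Omega_k$ be the faces of $\Omega$ orthogonal to $\xi$,
and let $\epsilon_j\xi$, with $\epsilon_j=\pm1$, be the outward normal on
$\Omega_j$. If
$$
\sum_{j=1}^k\epsilon_j\,\sigma(\Omega_j)\neq0,
$$
then $\Omega$ has no spectrum.
\end{theorem}
As observed in \cite{KP02}, the same imbalance prevents $\Omega$ from tiling,
so the conjecture holds for these polytopes.

The proof in \cite{KP02} constructs a region that is free of zeros of the
Fourier transform $\widehat{\chi_\Omega}$, by means of an asymptotic
expansion, a gradient bound and almost periodicity. It then counts points of
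the spectrum, using their separation and their density.
Greenfeld and Lev \cite[\S3]{GL17} give a shorter version for convex
polytopes, where $k\le2$ and almost periodicity is not needed (see also
\cite{K04}). The more general results of \cite{LL21,KLM23} also go through a
zero-free region. The proof below has no zero-free region, no estimate of
$\widehat{\chi_\Omega}$ and no counting. In their place we take two
successive limits in an exact identity.

The ingredients are not new. The use of the divergence theorem, and the
principle that only the faces $\Omega_j$ matter far out in the direction
$\xi$, come from \cite{KP02}. Limits along the normal to a face were used, in
the form of weak limits of translated spectra, in \cite[\S6]{GL17} and
\cite[\S3]{CFKL26}. Trading almost periods for a convergent subsequence is a
classical device of Bochner. Property (A) below is well known
\cite{IP00,GL17}, and it already replaces density in \cite{GL17,LL21}.
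We derive it by the familiar Rayleigh quotient computation, so that no result
from these papers is assumed.

We need two properties of a spectrum $\Lambda$ of a polytope $\Omega$.

\medskip\noindent
{\bf (A)} {\em There is $R$ such that every $y\in\RR^d$ is within distance
$R$ of a point of $\Lambda$.}

\smallskip
Fix a smooth function $\varphi\not\equiv0$ with compact support in the
interior of $\Omega$, and put $c_\lambda=\int_\Omega\varphi\,e_{y-\lambda}$.
Integration by parts gives
$\int_\Omega(\nabla\varphi)\,e_{y-\lambda}=2\pi i(\lambda-y)c_\lambda$.
Parseval's identity, applied to $\varphi e_y$ and to the components of
$(\nabla\varphi)e_y$, therefore reads
$$
\sum_{\lambda\in\Lambda}\Abs{c_\lambda}^2=\Abs{\Omega}\,\Norm{\varphi}^2,
\qquad
4\pi^2\sum_{\lambda\in\Lambda}\Abs{\lambda-y}^2\Abs{c_\lambda}^2
=\Abs{\Omega}\,\Norm{\nabla\varphi}^2 .
$$
So a weighted average of the numbers $\Abs{\lambda-y}^2$ equals $R^2$, where
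$R=\Norm{\nabla\varphi}/(2\pi\Norm{\varphi})$ does not depend on $y$.
At least one of these numbers is at most $R^2$.

\medskip\noindent
{\bf (B)} {\em For all $\lambda,\mu\in\Lambda$,}
\begin{equation}\label{eq:boundary}
\int_{\partial\Omega}e_\lambda\,\overline{e_\mu}\,\inner{\nu}{\xi}\,d\sigma=0.
\end{equation}

By the divergence theorem for the field $e_{\lambda-\mu}\,\xi$, the integral
equals $2\pi i\inner{\lambda-\mu}{\xi}\int_\Omega e_\lambda\overline{e_\mu}$.
This vanishes trivially if $\lambda=\mu$, and by orthogonality otherwise.

\bigskip\noindent
{\bf Proof of Theorem \ref{th:main}.}

\noindent
Assume that $\Omega$ has a spectrum $\Lambda$. By (A) we can choose points
$$
\lambda_n=n\xi+w_n\in\Lambda,\qquad\Abs{w_n}\le R,\qquad(n=1,2,\ldots).
$$
On $\Omega_j$ the function $\inner{\xi}{x}$ has a constant value $h_j$, so
$e_{\lambda_n}=e^{2\pi inh_j}e_{w_n}$ there. Pass to a subsequence along which
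the bounded sequence $(w_n,e^{2\pi inh_1},\ldots,e^{2\pi inh_k})$ converges.
All limits are taken along this subsequence. Then, on each $\Omega_j$, the
functions $e_{\lambda_n}$ converge uniformly to a function $g_j$ with
$\Abs{g_j}=1$.

If $F$ is any other face, then $\xi$ has a non-zero component parallel to $F$.
For fixed $\mu$, the component of $\lambda_n-\mu$ parallel to $F$ thus tends
to infinity, and the Riemann--Lebesgue lemma in the hyperplane of $F$ gives
$\int_F e_{\lambda_n}\overline{e_\mu}\,d\sigma\to0$.

Putting $\lambda=\lambda_n$ in \eqref{eq:boundary} and letting $n\to\infty$,
we are left with
$$
\sum_{j=1}^k\epsilon_j\int_{\Omega_j}g_j\,\overline{e_\mu}\,d\sigma=0,
\qquad(\mu\in\Lambda).
$$
Now put $\mu=\lambda_n$ and let $n\to\infty$ once more. We obtain
$$
0=\sum_{j=1}^k\epsilon_j\int_{\Omega_j}\Abs{g_j}^2\,d\sigma
=\sum_{j=1}^k\epsilon_j\,\sigma(\Omega_j),
$$
contrary to the hypothesis. \hfill$\Box$

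\end{document}
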